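\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathbb F}
\newcommand{\ex}{\operatorname{ex}}

\title{Multi-affine Polynomials\\ and the Erd\H{o}s Box Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the lower bound of Conlon, Pohoata and Zakharov for the Erd\H{o}s box problem. It colours a grid by a random multi-affine polynomial and estimates a single probability, that of the origin lying in a monochromatic box. We also show that the random polynomial can be replaced by an explicit one.
\end{abstract}

\section{Introduction}

Let $K^{(d)}_{s_1,\ldots,s_d}$ be the complete $d$-partite $d$-uniform hypergraph whose parts have sizes $s_1,\ldots,s_d$, and let $\ex_d(n,K^{(d)}_{s_1,\ldots,s_d})$ be the largest number of edges that an $n$-vertex $d$-uniform hypergraph can have without containing it. For graphs, estimating this function is the Zarankiewicz problem, where the basic upper bound is that of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. Erd\H{o}s~\cite{Erd} extended their bound to hypergraphs, and his estimate has the right order when one part is much larger than the others~\cite{MYZ}.

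This note concerns the \emph{box problem}, in which every part has size two. A \emph{box} in $V^d$ is a product of $d$ two-element subsets of $V$. If a set $E\subseteq V^d$ is viewed as a hypergraph on $d$ disjoint copies of $V$, then the copies of $K^{(d)}_{2,\ldots,2}$ are exactly the boxes in $E$, since two vertices that extend the same $(d-1)$-set to an edge lie in the same copy of $V$. The probabilistic deletion method and the theorem of Erd\H{o}s give
\[
\Omega\left(n^{d-\frac{d}{2^d-1}}\right)\le \ex_d(n,K^{(d)}_{2,\ldots,2})\le O\left(n^{d-\frac{1}{2^{d-1}}}\right).
\]
The lower bound was improved for infinitely many $d$ by Gunderson, R\"odl and Sidorenko~\cite{GRS}, further for $d=3$ by Katz, Krop and Maggioni~\cite{KKM}, and then for every $d$ by the following result~\cite{CPZ}.

\begin{theorem}[Conlon--Pohoata--Zakharov]\label{main}
If $d\ge2$ and the positive integers $r,s$ satisfy $d(s-1)<(2^d-1)r$, then
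\[
\ex_d(n,K^{(d)}_{2,\ldots,2})=\Omega\left(n^{d-\frac rs}\right).
\]
\end{theorem}

Menezes~\cite{Men3,Men4} recently obtained the larger exponents $11/4$ for $d=3$ and $19/5$ for $d=4$, but Theorem~\ref{main} appears to remain the best bound for $d\ge5$. Gordeev~\cite{Gor} gave a short explicit construction with exponent $d-1/d$, which recovers the theorem for $d\le4$. Chen, Xu and Ye~\cite{CXY} reproved it in general using analytic rank and partition rank.

Our purpose is to give a simpler proof. The argument in~\cite{CPZ} takes as edges the points where some random multilinear forms equal $1$. It computes the expected numbers of edges and of boxes, shows that each box extends to a product of lines made of edges, and partitions the boxes according to these products in order to bound the cost of deleting them.

We keep two ideas from~\cite{CPZ}: a random function of degree one in each vertex, and the deletion of every point that lies in a box. However, we allow terms of lower degree and regard the function as a colouring. Its distribution is then invariant under translation, so only the origin needs to be examined. There, a monochromatic box is a common zero of $2^d-1$ independent random forms, and one union bound finishes the proof. No expected count of edges or boxes is needed, and the saving that~\cite{CPZ} extracts from products of lines comes simply from the homogeneity of these forms.

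The same point of view allows us to write the colouring down. Call a point \emph{bad} for a function $f$ on $V^d$ if it belongs to a box on which $f$ is constant, and write $[d]=\{1,\ldots,d\}$.

\begin{theorem}\label{explicit}
Let $d\ge2$ and $s\ge1$ satisfy $d(s-1)<2^d-1$, and let $V$ be the space of univariate polynomials over $\F_q$ of degree less than $s$. Given distinct elements $a_I\in\F_q$, one for each non-empty $I\subseteq[d]$, define $f:V^d\to\F_q$ by
\begin{equation}\label{formula}
f(x_1,\ldots,x_d)=\sum_{\emptyset\ne I\subseteq[d]}\ \prod_{i\in I}x_i(a_I).
\end{equation}
Then only $O_d(q^{ds-1})$ of the $q^{ds}$ points of $V^d$ are bad for $f$.
\end{theorem}

Sections~\ref{prelim} and~\ref{proof} contain the whole proof of Theorem~\ref{main} and use no outside results. Theorem~\ref{explicit}, proved in Section~\ref{second}, is a supplement that yields a second proof with no randomness.

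\section{Lower bounds for the Erd\H{o}s box problem}

\subsection{Polynomial preliminaries}\label{prelim}

Let $V=\F_q^s$ and regard the coordinates on $V^d$ as $d$ blocks of $s$ variables. A polynomial $g$ over $\F_q$ in these variables is \emph{multi-affine} if it has degree at most one in each block. We write
\[
g=\sum_{I\subseteq[d]}g_I,
\]
where $g_I$ collects the monomials that contain one variable from each block in $I$ and no others. For $x\in V^d$, put $f^x(y)=f(x+y)$. The map $f\mapsto f^x$ permutes the multi-affine polynomials, with inverse $f\mapsto f^{-x}$.

Let $H$ be the set of $h=(h_1,\ldots,h_d)\in V^d$ such that every $h_i$ is non-zero and has first non-zero coordinate $1$. Then
\[
|H|=(1+q+\cdots+q^{s-1})^d\le 2^dq^{d(s-1)}.
\]

\begin{claim}\label{zero}
If $x$ is bad for a multi-affine polynomial $f$ and $g=f^x$, then there is an $h\in H$ with $g_I(h)=0$ for every non-empty $I\subseteq[d]$.
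\end{claim}

\begin{proof}
By assumption, $g$ is constant on a box $\{0,h_1\}\times\cdots\times\{0,h_d\}$ with every $h_i\ne0$. At the point with $h_i$ in the positions $i\in I$ and $0$ elsewhere, $g$ takes the value $\sum_{J\subseteq I}g_J(h)$. This equals $g(0)=g_\emptyset$, so induction on $|I|$ gives $g_I(h)=0$ for all non-empty $I$. Each $g_I$ is homogeneous in each block, so we may rescale the $h_i$ to get $h\in H$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}

We may assume that $r=1$. Indeed, $t=\lceil s/r\rceil$ satisfies $t-1\le(s-1)/r$ and $1/t\le r/s$, so the pair $(1,t)$ meets the hypothesis and gives at least as strong a conclusion. Thus $d(s-1)<2^d-1$.

Choose a multi-affine polynomial $f$ on $V^d$ by picking its coefficients independently and uniformly from $\F_q$.

\begin{lemma}\label{prob}
Each $x\in V^d$ is bad for $f$ with probability at most $2^d/q$.
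\end{lemma}

\begin{proof}
The polynomial $g=f^x$ has the same distribution as $f$. Fix $h\in H$. As every $h_i$ is non-zero, some monomial available to $g_I$ is non-zero at $h$, so $g_I(h)$ is uniform in $\F_q$. Different sets $I$ use disjoint sets of coefficients, so these values are independent. By Claim~\ref{zero} and the union bound, $x$ is bad with probability at most
\[
|H|\,q^{-(2^d-1)}\le 2^dq^{d(s-1)-(2^d-1)}\le 2^d/q.\qedhere
\]
\end{proof}

Given a large $n$, let $q$ be the largest power of $2$ with $dq^s\le n$, so that $q\ge2^{d+1}$ and $q=\Omega(n^{1/s})$. By Lemma~\ref{prob}, there is an $f$ for which at most half of the points of $V^d$ are bad. Discard these, and let $E$ consist of the remaining points at which $f$ takes its most frequent value. Then $E$ contains no box, since the points of such a box would be bad. Hence $E$ is a $K^{(d)}_{2,\ldots,2}$-free hypergraph on $dq^s\le n$ vertices with
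\[
|E|\ge\tfrac12q^{ds-1}=\Omega\left(n^{d-\frac1s}\right),
\]
which proves Theorem~\ref{main}.\qed

\subsection{Proof of Theorem~\ref{explicit}}\label{second}

Identify a polynomial in $V$ with its vector of coefficients. Then~\eqref{formula} is multi-affine, with $f_I(h)=\prod_{i\in I}h_i(a_I)$. Put $m=2^d-1$ and let $A$ be the set of the $m$ elements $a_I$.

The origin is not bad, by Claim~\ref{zero} and the root count behind Reed--Solomon codes: non-zero $h_1,\ldots,h_d\in V$ have at most $d(s-1)<m$ roots between them, so some $f_I(h)$ is non-zero. To pass from the origin to most points, we use a determinant of the kind classically used to construct resultants~\cite{Mac}.

Let $W$ be the space of polynomials in the coordinates of $h=(h_1,\ldots,h_d)$ that are homogeneous of degree $m-s+1$ in each block. Its dimension is $N=\binom{m}{s-1}^d$. For each of the $N$ tuples $B=(B_1,\ldots,B_d)$ of $(s-1)$-element subsets of $A$, define $w_B\in W$ by
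\[
w_B(h)=\prod_{i=1}^d\ \prod_{a\in A\setminus B_i}h_i(a).
\]
If each $h_i$ is the monic polynomial of degree $s-1$ with root set $B_i$, then $w_B(h)\ne0$, while $w_{B'}(h)=0$ for all $B'\ne B$. The $w_B$ are therefore linearly independent and form a basis of $W$.

Since $d(s-1)<m$, for each $B$ we can fix a set $I(B)$ with $a_{I(B)}\notin B_1\cup\cdots\cup B_d$. Then $w_B=u_Bf_{I(B)}$ for some polynomial $u_B$. For $x\in V^d$, let
\[
w_B^x=u_B\cdot(f^x)_{I(B)}\in W,
\]
and let $D(x)$ be the determinant of the matrix expressing the $w_B^x$ in the basis $(w_B)$. The entries are polynomials in $x$ of degree less than $d$, and the matrix is the identity at $x=0$. So $D$ is a non-zero polynomial of degree less than $dN$.

If $x$ is bad, then Claim~\ref{zero} gives an $h\in H$ at which every $w_B^x$ vanishes. Some monomial in $W$ is non-zero at $h$, so the $w_B^x$ do not span $W$, and $D(x)=0$. By the Schwartz--Zippel lemma~\cite{Sch}, a non-zero polynomial of degree $\Delta$ in $k$ variables has at most $\Delta q^{k-1}$ zeros in $\F_q^k$. Hence there are at most $dNq^{ds-1}$ bad points, and $N\le2^{md}$.\qed

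\medskip
For large $q$, at most half of the points are bad for~\eqref{formula}. The last paragraph of Section~\ref{proof} then gives Theorem~\ref{main} again.

Finally, deletion can be avoided altogether at some cost in the exponent. Keep only the terms of~\eqref{formula} with $|I|=\lfloor d/2\rfloor$. Like the maximal monomials used by Gordeev~\cite{Gor}, these terms are unchanged by translation: $(f^x)_I=f_I$ for all such $I$ and all $x$. The root count therefore shows that no point is bad when $d(s-1)<\binom{d}{\lfloor d/2\rfloor}$. Every level set is then box-free, and the largest gives the exponent $d-1/s$ with
\[
s=\left\lceil\frac1d\binom{d}{\lfloor d/2\rfloor}\right\rceil=\Theta\left(2^d/d^{3/2}\right).
\]
This is weaker than Theorem~\ref{main}, but it improves on the construction of~\cite{Gor} for every $d\ge8$.

\begin{thebibliography}{99}

\bibitem{CXY} Q. Chen, Z. Xu and K. Ye, Tur\'an problems for multilinear maps, arXiv:2603.00715.

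\bibitem{CPZ} D. Conlon, C. Pohoata and D. Zakharov, Random multilinear maps and the Erd\H{o}s box problem, \emph{Discrete Anal.} (2021), Paper No.~17, 8 pp.

\bibitem{Erd} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} \textbf{2} (1964), 183--190.

\bibitem{Gor} A. Gordeev, Combinatorial Nullstellensatz and Tur\'an numbers of complete $r$-partite $r$-uniform hypergraphs, \emph{Discrete Math.} \textbf{347} (2024), Paper No.~114037.

\bibitem{GRS} D. S. Gunderson, V. R\"odl and A. Sidorenko, Extremal problems for sets forming Boolean algebras and complete partite hypergraphs, \emph{J. Combin. Theory Ser. A} \textbf{88} (1999), 342--367.

\bibitem{KKM} N. Katz, E. Krop and M. Maggioni, Remarks on the box problem, \emph{Math. Res. Lett.} \textbf{9} (2002), 515--519.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} \textbf{3} (1954), 50--57.

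\bibitem{MYZ} J. Ma, X. Yuan and M. Zhang, Some extremal results on complete degenerate hypergraphs, \emph{J. Combin. Theory Ser. A} \textbf{154} (2018), 598--609.

\bibitem{Mac} F. S. Macaulay, Some formulae in elimination, \emph{Proc. London Math. Soc.} \textbf{35} (1902), 3--27.

\bibitem{Men3} D. Menezes, The three-dimensional Erd\H{o}s box problem has exponent $11/4$, arXiv:2609.22381.

\bibitem{Men4} D. Menezes, A $19/5$ lower bound for the four-dimensional Erd\H{o}s box problem, arXiv:2611.17378.

\bibitem{Sch} J. T. Schwartz, Fast probabilistic algorithms for verification of polynomial identities, \emph{J. ACM} \textbf{27} (1980), 701--717.

\end{thebibliography}

\end{document}
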